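\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[left=2cm,right=2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\di}{d_{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Bowls, Taut Lines and Shy Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bramson, Burdzy and Kendall proved that reflected Brownian motion has no shy co-adapted coupling in a bounded domain whose loops contract at a uniform rate. They conjectured that contractibility of the domain is enough. We disprove this in every dimension $d\ge3$: a spherical shell from which a circular cone of half-angle $\alpha$ has been removed is homeomorphic to a ball, and it supports a shy coupling if and only if $\alpha<\pi/2$. In the other direction, we extend their nonexistence theorem to a larger class of Lipschitz domains. We also show that, among all smooth bounded domains, of any dimension and topology, those supporting a shy coupling are nowhere dense.
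\end{abstract}

\maketitle

\section{Introduction}

This article concerns two conjectures about shy couplings. A coupling of two reflected Brownian motions in a bounded domain $D\subset\R^d$ is \emph{shy} if, with positive probability, the distance between them stays bounded away from zero for all time. We consider only co-adapted couplings. The obvious examples come from symmetry: if a rigid motion $g$ preserves $D$ and fixes no point of $\ol D$, then $(X,gX)$ is shy. In the last section of \citet{BBK13}, it is conjectured that no bounded contractible domain supports a shy coupling, and that any bounded domain supporting a shy coupling supports one that is realized by a rigid motion. We show that both conjectures are false. We also show that shy couplings are exceptional among smooth domains, as the second conjecture would predict.

Shy couplings were introduced by \citet{BBC07}, who ruled them out in smooth strictly convex planar domains. \citet{Ken09} treated all bounded convex planar domains, and those in higher dimensions whose boundaries contain no line segments. The later results concern \emph{ESIC domains}, which are Lipschitz domains satisfying the uniform exterior sphere condition of \citet{Sai87}. \citet{BBK13} excluded shy couplings in bounded ESIC domains that are CAT(0), and hence in simply connected planar ones. The strongest result known to us is \citet[Theorem 5.5]{BBK14}. It excludes them in \emph{CL domains}, the bounded ESIC domains in which every loop can be shrunk to a point with its length decreasing at a uniform relative rate. The presence of a boundary is essential in these results. Closed manifolds of dimension at least two always support shy couplings; see \citet{Ken09} and \citet{PP16}.

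In Section \ref{sec:taut}, we extract from a shy coupling a compact set of pairs of points within which each particle can answer any move of the other. This replaces the Cameron--Martin--Girsanov argument of \citet{BBK13,BBK14}, and needs no exterior sphere condition. In Section \ref{sec:lip} it yields Theorem \ref{thm:lip}: a bounded Lipschitz domain has no shy coupling if it contains no bilaterally infinite local geodesic, or if its identity map is a uniform limit of strict contractions. The first condition holds in all CL domains. The second holds in some domains that are not CL.

Section \ref{sec:bowl} contains our main result, Theorem \ref{thm:bowl}. For $d\ge3$, the \emph{bowl}
\begin{equation}\label{eq:bowl}
D_\alpha=\{x\in\R^d:\ 1<|x|<2,\ x_d<|x|\cos\alpha\},\qquad 0<\alpha<\pi,
\end{equation}
is an ESIC domain homeomorphic to a ball. We prove that it supports a shy coupling exactly when $\alpha<\pi/2$. So the first conjecture, which holds for planar ESIC domains, fails in every higher dimension. In $\R^3$, the critical bowl $D_{\pi/2}$ is the half shell shown not to be CL in \citet[Example 7.1]{BBK14}.

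Section \ref{sec:smooth} deals with smooth domains, with no assumption on their topology. Theorem \ref{thm:periodic} shows that a shy coupling forces the existence of an infinite geodesic with periodic curvature. Theorem \ref{thm:generic} deduces that a $C^\infty$-open and dense family of domains has no shy coupling. Previously, shy couplings had been excluded in domains of arbitrary topology by attaching a long cuboid \citep[Theorem 6.1]{BBK14}.

Section \ref{sec:ex} gives further examples, including a planar counterexample to the second conjecture. The bowls have right-angled edges, and we do not know whether a contractible domain with smooth boundary can support a shy coupling.

\section{Taut lines}\label{sec:taut}

In this section, we fix our definitions and derive the deterministic consequences of shyness that are used in Sections \ref{sec:lip} and \ref{sec:smooth}.

Let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. The intrinsic distance $\di(x,y)$ is the infimum of the lengths of paths in $D$ from $x$ to $y$. It is comparable to the Euclidean distance, extends continuously to $\ol D$, and makes $\ol D$ a compact geodesic space. Lipschitz constants of paths and maps in $\ol D$ refer to $\di$.

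Reflected Brownian motion in $D$ has a transition semigroup $P_t$ with a density $p_t(x,y)$ that is continuous on $\ol D\times\ol D$. We use two known estimates:
\begin{gather}
p_t(x,y)\le Ct^{-d/2}\exp\big(-|x-y|^2/(Ct)\big)\qquad\text{for }0<t\le1,\label{eq:gauss}\\
\lim_{t\downarrow0}2t\log p_t(x,y)=-\di(x,y)^2\qquad\text{uniformly on }\ol D\times\ol D.\label{eq:var}
\end{gather}
For \eqref{eq:gauss}, see \citet{BH91} and \citet{GS11}. The limit \eqref{eq:var} is Varadhan's formula for Lipschitz Riemannian manifolds \citep{Nor97}, applied to the double of $\ol D$. Indeed, $p_t(x,y)$ is the sum of the heat kernels of the double from $x$ to the two copies of $y$.

\begin{defn}\label{def:coupling}
A \emph{co-adapted coupling} is a pair of continuous $\ol D$-valued processes $X,Y$, adapted to a filtration $(\mathcal F_t)$, such that
\[
\E[f(X_{s+t})\mid\mathcal F_s]=P_tf(X_s),\qquad \E[f(Y_{s+t})\mid\mathcal F_s]=P_tf(Y_s)
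\]
for all $s,t\ge0$ and continuous $f$. It is \emph{shy} if it has a deterministic starting point and $\PP[\inf_{t\ge0}|X_t-Y_t|>0]>0$.
\end{defn}

In an ESIC domain, two solutions of the Skorokhod equation driven by $(\mathcal F_t)$-Brownian motions form a co-adapted coupling. These are the couplings considered by \citet{BBK13,BBK14}, and the coupling of Section \ref{sec:bowl} will be of this form.

\begin{lem}\label{lem:A}
Suppose that $D$ supports a shy coupling. Then there is a nonempty compact set $A\subset\ol D\times\ol D$, symmetric under exchange of coordinates and disjoint from the diagonal, with the following property. Every point of $A$ is the starting point of a co-adapted coupling with $\PP[(X_t,Y_t)\in A]=1$ for all $t$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of laws on $C([0,\infty),\ol D\times\ol D)$ of co-adapted couplings with deterministic starting points. It is tight by \eqref{eq:gauss} and Kolmogorov's criterion. The identities in Definition \ref{def:coupling} can be tested against countably many bounded continuous functions of the past, and $P_tf$ is continuous. Hence $\mathcal C$ is closed, and so compact. Moreover, under a law in $\mathcal C$, the conditional law of $(X_{s+\cdot},Y_{s+\cdot})$ given the past up to time $s$ almost surely lies in $\mathcal C$.

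Choose $\eps>0$ so that the closed event $E=\{|X_t-Y_t|\ge\eps\text{ for all }t\}$ has positive probability under the shy coupling. By L\'evy's zero-one law, the conditional probability of $E$ given the past up to time $s$ tends to $1$ on $E$. So $\sup_{Q\in\mathcal C}Q(E)=1$. Since $Q\mapsto Q(E)$ is upper semicontinuous, the set of $Q\in\mathcal C$ with $Q(E)=1$ is nonempty and compact. Let $A$ be the set of their starting points. Conditioning such a law at time $t$ shows that $(X_t,Y_t)\in A$ almost surely.
\end{proof}

Whenever $D$ supports a shy coupling, we fix such a set $A$ and put
\[
\rho=\min_{(x,y)\in A}\di(x,y)>0 .
\]
The next lemma rests on a comparison of large deviation probabilities, an idea due to \citet{BBC07}.

\begin{lem}\label{lem:lift}
Let $(x,y)\in A$.

(i) For each $x'\in\ol D$, there is $y'$ with $(x',y')\in A$ and $\di(y,y')\le\di(x,x')$.

(ii) For each Lipschitz path $\beta:[0,T]\to\ol D$ starting at $x$, there is a path $\tilde\beta$ starting at $y$ with $(\beta(t),\tilde\beta(t))\in A$ and $\di(\tilde\beta(s),\tilde\beta(t))\le\len(\beta|_{[s,t]})$ for all $s\le t$.
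\end{lem}

\begin{proof}
Put $r=\di(x,x')$, let $\eps>0$, and start the coupling of Lemma \ref{lem:A} at $(x,y)$. By \eqref{eq:var}, as $t\downarrow0$,
\[
\PP[\di(X_t,x')<\eps]\ge e^{-((r+\eps)^2+o(1))/2t},\qquad
\PP[\di(y,Y_t)\ge r+2\eps]\le e^{-((r+2\eps)^2+o(1))/2t}.
\]
For small $t$ the first probability exceeds the second. Hence some $(x'',y'')\in A$ satisfies $\di(x'',x')<\eps$ and $\di(y,y'')<r+2\eps$. Letting $\eps\downarrow0$ gives (i). For (ii), apply (i) successively along the dyadic partitions of $[0,T]$ and pass to a diagonal subsequence.
\end{proof}

We call $\tilde\beta$ a \emph{lift} of $\beta$.

\begin{defn}
A \emph{taut line} is a $1$-Lipschitz path $\gamma:\R\to\ol D$ such that $(\gamma(t),\gamma(t+\rho))\in A$ for all $t$.
\end{defn}

Since $\di(\gamma(t),\gamma(t+\rho))\ge\rho$, a taut line is a unit-speed minimal geodesic on each interval of length $\rho$. The family of taut lines is invariant under time shifts, and is compact for locally uniform convergence.

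\begin{lem}\label{lem:extend}
Let $J$ be a closed interval of length at least $\rho$. Any $1$-Lipschitz path $\gamma:J\to\ol D$ with $(\gamma(t),\gamma(t+\rho))\in A$ whenever $t,t+\rho\in J$ extends to a taut line. In particular, taut lines exist.
\end{lem}

\begin{proof}
If $J$ has right endpoint $b$, append to $\gamma$ a lift of $\gamma|_{[b-\rho,b]}$ starting at $\gamma(b)$, and repeat. Since $A$ is symmetric, we can extend to the left in the same way. For the last assertion, start from a minimal geodesic joining a pair in $A$ at distance $\rho$.
\end{proof}

\section{Lipschitz domains without shy couplings}\label{sec:lip}

The lemmas above give two sufficient conditions for the absence of shy couplings.

\begin{thm}\label{thm:lip}
A bounded Lipschitz domain $D$ supports no shy coupling if either of the following holds.
\begin{itemize}
\item[(a)] There is no unit-speed local geodesic $\gamma:\R\to\ol D$.
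\item[(b)] For each $\eps>0$, there is a map $f:\ol D\to\ol D$, with Lipschitz constant less than $1$, such that $\di(f(y),y)<\eps$ for all $y$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that there is a shy coupling. Lemma \ref{lem:extend} contradicts (a). If (b) holds, take $f$ corresponding to $\eps=\rho$, with Lipschitz constant $\lambda<1$. Let $m$ be the minimum of $\di(x,f(y))$ over $A$, attained at $(x,y)$. By Lemma \ref{lem:lift}(i), there is $y'$ with $(f(y),y')\in A$ and $\di(y,y')\le m$. Then $m\le\di(f(y),f(y'))\le\lambda m$, so $m=0$. Thus $\di(x,y)=\di(f(y),y)<\rho$, a contradiction.
\end{proof}

Every CL domain satisfies (a); this is shown in the proof of \citet[Theorem 4.6]{BBK14}. So Theorem \ref{thm:lip} contains Theorem 5.5 of that paper. For ESIC domains, the sufficiency of (a) is implicit there, and the link between evasion and infinite geodesics comes from \citet{ABG10}. The argument for (b) is that of the fixed point theorem of \citet{Nad69} for set-valued contractions.

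\section{A contractible domain with a shy coupling}\label{sec:bowl}

In this section, $d\ge3$ and $D_\alpha$ is the bowl \eqref{eq:bowl}. Its closure is the product of an interval and a spherical cap, so it is homeomorphic to a closed ball. Near each boundary point, spherical coordinates identify $D_\alpha$ with a half-space or a quarter-space. Hence $D_\alpha$ and $D_\alpha\times D_\alpha$ are locally images of convex domains under smooth diffeomorphisms, and both are ESIC.

For $\alpha<\pi/2$, define $\omega\in(\alpha,\pi/2)$ by $\tan\omega=1/\cos\alpha$, that is,
\begin{equation}\label{eq:omega}
(1+\cos^2\alpha)\cos^2\omega=\cos^2\alpha .
\end{equation}

\begin{thm}\label{thm:bowl}
The bowl $D_\alpha$ supports a shy co-adapted coupling if and only if $\alpha<\pi/2$. If $\alpha<\pi/2$ and $0<\eps<\omega-\alpha$, the coupling can be chosen so that, almost surely,
\[
|X_t-Y_t|\ge2\sin(\eps/2)\qquad\text{for all }t\ge0 .
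\]
\end{thm}

\begin{cor}
Both conjectures of \citet{BBK13} fail for ESIC domains in every dimension $d\ge3$.
\end{cor}

\begin{proof}
The bowl is contractible. By Brouwer's theorem, any rigid motion $g$ preserving it has a fixed point in its closure. Reflected Brownian motion $X$ comes arbitrarily close to that point, so $(X,gX)$ is not shy.
\end{proof}

We first describe the plan of the construction. In the full shell one could take $Y=-X$, but the wall of the conical hole pushes one particle without pushing the other. We therefore ask only that $|X|=|Y|$, and that the direction of $-Y$ be close to that of $gX$, for a rotation $g$ about the axis of the cone through an angle bounded away from $\pi$. This still keeps $X$ and $Y$ apart. The rotation is changed from time to time, so that $gX$ and $-Y$ are always on the same side of the axis. When their directions are far apart, the wall then pushes them together. Away from the wall we use the parallel coupling on the sphere, which is well known to decrease distances \citep[see, e.g.,][]{vRS05}.

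Assume for now that $\alpha<\pi/2$. Write $x=(x',x_d)$ with $x'\in\R^{d-1}$, and $\hat x=x/|x|$. At a point $x$ of the conical wall, the inward unit normal is $n(\hat x)$, where
\[
n(u)=(u'\cot\alpha,\,-\sin\alpha)\qquad\text{for }|u|=1,\ u_d=\cos\alpha .
\]
Note that $n(u)\perp u$. Call a pair of unit vectors $(u,v)$ \emph{aligned} if $\langle u',v'\rangle\ge|u'|\,|v'|\cos\omega$. The first lemma says that the wall pushes a distant aligned pair together.

\begin{lem}\label{lem:wall}
If $(u,v)$ is aligned, $u_d=\cos\alpha$ and $\langle n(u),v\rangle\le0$, then $\langle u,v\rangle\ge\cos\alpha$.
\end{lem}

\begin{proof}
Put $a=\langle u',v'\rangle/\sin\alpha$, so that $a\ge|v'|\cos\omega\ge0$. The condition $\langle n(u),v\rangle\le0$ reads $v_d\sin\alpha\ge a\cos\alpha$. Hence $\langle u,v\rangle=a\sin\alpha+v_d\cos\alpha$ is nonnegative and, by \eqref{eq:omega},
\[
\langle u,v\rangle^2\ge a^2(1+\cos^2\alpha)+v_d^2\cos^2\alpha\ge(|v'|^2+v_d^2)\cos^2\alpha=\cos^2\alpha.\qedhere
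\]
\end{proof}

The second lemma describes the coupling while the rotation is held fixed. For unit vectors $u\ne-v$, let
\[
R(u,v)=I-\frac{(u+v)(u+v)^\top}{1+\langle u,v\rangle}+2vu^\top .
\]
This is the rotation that takes $u$ to $v$ and fixes all vectors orthogonal to both. Let $g$ be a rotation fixing $e_d$, let $B$ be a Brownian motion in $\R^d$, and consider the system
\begin{equation}\label{eq:sde}
\begin{aligned}
dX&=dB+\hat X\,(dL^1-dL^2)+n(\hat X)\,dL^3,\\
dY&=-R(g\hat X,-\hat Y)\,g\,dB+\hat Y\,(d\tilde L^1-d\tilde L^2)+n(\hat Y)\,d\tilde L^3 .
\end{aligned}
\end{equation}
Here $L^1,L^2,L^3$ are continuous and nondecreasing, and increase only when $X$ is on the inner sphere, the outer sphere and the conical wall, respectively. The $\tilde L^i$ are the corresponding processes for $Y$. This is a stochastic differential equation with normal reflection in $D_\alpha\times D_\alpha$, and its coefficients are smooth where $g\hat X\ne\hat Y$. By \citet[Theorem 5.1]{Sai87}, reflected equations with bounded Lipschitz coefficients in ESIC domains have unique strong solutions. So \eqref{eq:sde} can be solved up to the exit time from any compact subset of $\{g\hat x\ne\hat y\}$.

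\begin{lem}\label{lem:ito}
Suppose that $|X_0|=|Y_0|$ in \eqref{eq:sde}. Then $r=|X|$ equals $|Y|$ throughout. With $u=g\hat X$, $v=-\hat Y$ and $Z=\langle u,v\rangle$,
\begin{equation}\label{eq:Z}
dZ=\frac{(d-2)(1-Z)}{r^2}\,dt+\frac{\langle n(u),v\rangle}{r}\,dL^3+\frac{\langle n(-v),-u\rangle}{r}\,d\tilde L^3 .
\end{equation}
\end{lem}

\begin{proof}
Write $W=gB$ and $R=R(u,v)$. The martingale parts of $d|X|$ and $d|Y|$ are $\langle u,dW\rangle$ and $\langle v,R\,dW\rangle$, which are equal. Therefore
\[
d(|X|-|Y|)=\frac{d-1}2\Big(\frac1{|X|}-\frac1{|Y|}\Big)dt+dL^1-dL^2-d\tilde L^1+d\tilde L^2 .
\]
Each term on the right, multiplied by $|X|-|Y|$, is nonpositive. So $(|X|-|Y|)^2$ is nonincreasing, and $|X|=|Y|$.

Let $Q_u=I-uu^\top$. Since $g\,n(\hat X)=n(u)$, It\^o's formula gives
\[
du=\frac{Q_u\,dW}{r}-\frac{d-1}{2r^2}\,u\,dt+\frac{n(u)}r\,dL^3,\qquad
dv=\frac{Q_vR\,dW}{r}-\frac{d-1}{2r^2}\,v\,dt-\frac{n(-v)}r\,d\tilde L^3 .
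\]
We have $Q_vR=RQ_u$, $R^\top u=2Zu-v$ and $\operatorname{tr}R=d-2+2Z$. The martingale part of $dZ$ is therefore
\[
r^{-1}\langle Q_uv+Q_uR^\top u,\,dW\rangle=0 .
\]
The covariation term is $r^{-2}\operatorname{tr}(RQ_u)\,dt=r^{-2}(d-2+Z)\,dt$. The two drift terms contribute $-r^{-2}(d-1)Z\,dt$. Adding these to the reflection terms gives \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bowl}]
\textbf{(i)} Suppose that $\alpha<\pi/2$. Choose $\delta>\alpha$ and $\theta>\pi-\omega$ with $\pi-\theta-\delta=\eps$. Then $\delta<\pi/2$ and $\theta<\pi$.

Given unit vectors $\xi,\xi^*\in\R^{d-1}$, a rotation through at most $\theta$, in a plane of $\R^{d-1}$ containing both, brings $\xi$ within angle $\pi-\theta<\omega$ of $\xi^*$. (This is where $d\ge3$ is used.) By compactness, there is a finite set $G$ of rotations fixing $e_d$, containing the identity, such that
\begin{itemize}
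\item each $g\in G$ moves every unit vector through an angle of at most $\theta$;
\item for all such $\xi,\xi^*$, some $g\in G$ brings $\xi$ within angle $\omega$ of $\xi^*$.
\end{itemize}
Consequently, if $g\in G$ maximizes $\langle g\hat x,-\hat y\rangle$, then $(g\hat x,-\hat y)$ is aligned.

Let $F$ be the compact set of pairs of unit vectors $(u,v)$ with $\langle u,v\rangle\le\cos\delta$ for which
\[
u_d=\cos\alpha\ \text{ and }\ \langle n(u),v\rangle\le0,\qquad\text{or}\qquad -v_d=\cos\alpha\ \text{ and }\ \langle n(-v),-u\rangle\le0 .
\]
By Lemma \ref{lem:wall}, applied to $(u,v)$ and to $(-v,-u)$, the set $F$ contains no aligned pair. The aligned pairs also form a compact set. So there is $\eta\in(0,1)$ such that $(u,v)\notin F$ whenever $|u-u^*|+|v-v^*|\le\eta$ for some aligned pair $(u^*,v^*)$.

We construct the coupling in stages, starting from $X_0=-Y_0=\frac32e_1$ at time $\tau_0=0$. At time $\tau_j$, let $g_j\in G$ maximize $\langle g\hat X_{\tau_j},-\hat Y_{\tau_j}\rangle$, with ties broken by a fixed ordering of $G$. Run \eqref{eq:sde} with $g=g_j$ until
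\[
\tau_{j+1}=\inf\{t>\tau_j:\ |\hat X_t-\hat X_{\tau_j}|+|\hat Y_t-\hat Y_{\tau_j}|=\eta\}.
\]

We claim that $Z=\langle g_j\hat X,-\hat Y\rangle\ge\cos\delta$ throughout each stage. Initially $Z=1$. Suppose that $Z\ge\cos\delta$ at the start of a stage. During the stage $Z\ge\cos\delta-\eta>-1$, so the solution is well defined, and $(u,v)\notin F$ by the choice of $\eta$. Hence all three terms in \eqref{eq:Z} are nonnegative while $Z\le\cos\delta$, and $Z$ cannot fall below $\cos\delta$. Replacing $g_j$ by the maximizer $g_{j+1}$ does not decrease $Z$. The claim follows by induction.

Let $\tau_\infty=\lim\tau_j$. Define $\tilde B=\int O\,dB$, where $O=-R(g_j\hat X,-\hat Y)g_j$ during stage $j$, and $O=I$ after $\tau_\infty$. Since $O$ is orthogonal, $\tilde B$ is a Brownian motion in the filtration of $B$. Before $\tau_\infty$, the processes $X$ and $Y$ agree with the solutions of the Skorokhod equation driven by $B$ and $\tilde B$. Those solutions are continuous on $[0,\infty)$, and each completed stage involves a displacement of size $\eta$. Hence $\tau_\infty=\infty$, and $(X,Y)$ is a co-adapted coupling of reflected Brownian motions.

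At all times, the angle between $X$ and $-Y$ is at most $\theta+\delta=\pi-\eps$. So the angle between $X$ and $Y$ is at least $\eps$. As $|X|=|Y|\ge1$, the stated bound follows.

\textbf{(ii)} Suppose that $\alpha\ge\pi/2$. Use spherical coordinates $(r,a,\xi)$, where $a\in[0,\pi/2]$ is the angle from $-e_d$ and $\xi\in S^{d-2}$. The metric is $dr^2+r^2da^2+r^2\sin^2a\,d\xi^2$. For $0<s<1$, the map
\[
f_s(r,a,\xi)=(1+s(r-1),\,sa,\,\xi)
\]
takes $D_\alpha$ into itself. It stretches the coordinate directions by at most $s$, $s$ and $\sin(sa)/\sin a$, respectively. The last ratio increases with $a$, so the Lipschitz constant of $f_s$ is at most $\sin(s\pi/2)<1$. Since $f_s$ tends uniformly to the identity as $s\uparrow1$, Theorem \ref{thm:lip}(b) applies.
\end{proof}

\section{Smooth domains}\label{sec:smooth}

In this section, $D\subset\R^d$, $d\ge2$, is a bounded domain with $C^\infty$ boundary. We give the family of such domains the $C^\infty$ topology: the domains near $D$ are those with boundary $\{z+\varphi(z)n(z):z\in\partial D\}$, where $n$ is the inward unit normal and $\varphi$ is small in $C^\infty(\partial D)$. We state the two main results first.

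\begin{thm}\label{thm:periodic}
If $D$ supports a shy coupling, then there are $\rho>0$ and a path $\gamma:\R\to\ol D$ that is a unit-speed minimal geodesic on each interval of length $\rho$, and satisfies
\[
|\gamma''(t+\rho)|=|\gamma''(t)|\qquad\text{for almost every }t .
\]
\end{thm}

\begin{thm}\label{thm:generic}
The smooth bounded domains in $\R^d$ that support a shy coupling form a nowhere dense set.
\end{thm}

The idea is the following. Suppose that a particle is to travel along a geodesic that runs in the boundary with curvature $k$. If it starts at height $h$ above the boundary, it needs extra length of order $\sqrt k\,h^{3/2}$. Over a short time $t$, a reflected Brownian motion reaches a height of order $\sqrt t$, so it incurs a mean cost of order $\sqrt k\,t^{3/4}$. All other effects have mean $O(t)$. On a taut line the leading particle has no length to spare, so its curvature cannot exceed that of its follower.

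We begin with notation. Let $h(x)$ be the distance from $x$ to $\partial D$. In a collar of the boundary, let $\Pi$ be the nearest-point projection onto $\partial D$, let $n=\nabla h$, and let $\II(\xi)=\operatorname{Hess}h(\xi,\xi)$. For $\xi$ tangent to $\partial D$, this is the second fundamental form, and it is positive in directions in which the boundary bends away from $D$. For a unit-speed local geodesic $\gamma$ in $\ol D$, put
\[
k(t)=\II(\gamma'(t))\ \text{ if }\gamma(t)\in\partial D,\qquad k(t)=0\ \text{ otherwise.}
\]
We use the following facts about geodesics with obstacles; see \citet{ABB87}. The derivative $\gamma'$ is Lipschitz, and
\begin{equation}\label{eq:geo}
\gamma''=-k\,n(\gamma),\qquad k\ge0,\qquad\text{almost everywhere.}
\end{equation}
Also, sufficiently close points are joined by a unique minimal geodesic. By \eqref{eq:geo}, uniform convergence of geodesics implies convergence in $C^1$ and weak convergence of the functions $k$. Moreover, an arc of $\gamma$ contained in $\partial D$ is a geodesic of $\partial D$.

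Inside the collar, $(h\circ\gamma)''=\II(\gamma')$ at times when $\gamma\in D$, and $(h\circ\gamma)''=0$ at almost all other times. Therefore
\begin{equation}\label{eq:convex}
h\circ\gamma\text{ is convex on any interval on which }\II(\gamma')>0 .
\end{equation}
So, if $k(t)>0$, then just after time $t$ the geodesic either stays in $\partial D$ or \emph{departs} along its tangent line. The same holds just before time $t$. Call $t$ a \emph{gliding time} if $k>0$ on a neighbourhood of $t$. All but countably many times with $k(t)>0$ are gliding times. By compactness of $\partial D$, for each $m\ge1$ there is $\ell_m>0$ such that a geodesic departing at a time $t$ with $k(t)\ge1/m$ is straight, and lies in $D$, during $(t,t+\ell_m]$.

Now suppose that $D$ supports a shy coupling. Say that a taut line $\gamma$ \emph{can depart at $t$} if $k(t)>0$ and some taut line that agrees with $\gamma$ on $(-\infty,t]$ departs at $t$. Since the family of taut lines is compact and $\ell_m$ is uniform,
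\begin{equation}\label{eq:closed}
\{t:\ k(t)\ge1/m\text{ and }\gamma\text{ can depart at }t\}\quad\text{is closed.}
\end{equation}

Most of the work is in the next proposition.

\begin{prop}\label{prop:compare}
If $t$ is a gliding time of a taut line $\gamma$, and $\gamma$ cannot depart at $t$, then $k(t)\le k(t-\rho)$.
\end{prop}

\begin{proof}
Take $t=0$, and put $x_0=\gamma(-\rho)$ and $y_0=\gamma(0)$. Suppose, to the contrary, that there are $0<\kappa_1<\kappa_2$ with $k(-\rho)<\kappa_1$ and $\kappa_2<k(0)$. Put $c=2\sqrt2/3$. Let $\chi=1$ if $x_0\in\partial D$, and $\chi=0$ otherwise.

Using \eqref{eq:closed}, choose $T\in(0,\rho/2)$ so small that
\begin{itemize}
\item $k>\kappa_2$ on $[-T,T]$, and $\gamma$ cannot depart at any time in $[0,T]$;
\item $2T$ is less than the injectivity radius of $\partial D$, and less than the distance below which minimal geodesics in $\ol D$ are unique;
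\item $\gamma([-\rho,T-\rho])\subset D$ if $\chi=0$; while if $\chi=1$, this arc lies in a coordinate patch of the collar and has $k\le\kappa_1$.
\end{itemize}
Every taut line that agrees with $\gamma$ on $(-\infty,0]$ then agrees with it on $[0,T]$. Indeed, it cannot separate from $\gamma$ by departing, and geodesics of $\partial D$ do not branch. Put $p=\gamma(T-\rho)$ and $q=\gamma(-T)$.

\textbf{(i)} We first construct, for $x\in\ol D$ near $x_0$, a path $\beta:[0,T]\to\ol D$ from $x$ to $p$ with
\begin{equation}\label{eq:upper}
\len(\beta)\le T-\langle\gamma'(-\rho),x-x_0\rangle+c\chi\sqrt{\kappa_1}\,h(x)^{3/2}+O(|x-x_0|^2).
\end{equation}
As $x\to x_0$, this path and its derivative will converge uniformly to $\gamma_0=\gamma(\cdot-\rho)$ and $\gamma_0'$.

If $\chi=0$, take the line segment. If $\chi=1$, use coordinates $\Psi(w,r)=\psi(w)+r\,n(\psi(w))$, where $\psi$ parametrizes a piece of $\partial D$. Write $\gamma_0(t)=\Psi(w(t),r(t))$ and $x=\Psi(w(0)+\xi,h(x))$. Set
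\[
\ell=\sqrt{2h(x)/\kappa_1},\qquad b(t)=\tfrac12\kappa_1\big((\ell-t)^+\big)^2,\qquad
\beta(t)=\Psi\big(w(t)+(1-t/T)\xi,\ r(t)+b(t)\big).
\]
Let $V=\beta-\gamma_0$ and $\eps=|x-x_0|$. Then $V(0)=x-x_0$, $V(T)=0$, and
\[
V=O(\eps),\qquad V'=b'\,n(\beta)+O(\eps),\qquad \langle n(\gamma_0),V\rangle=b+O(\eps^2),\qquad \int_0^T|b'|\,dt\le\eps .
\]
We have $|\beta'|\le\frac12(1+|\beta'|^2)=1+\langle\gamma_0',V'\rangle+\frac12|V'|^2$. Integrating by parts and using \eqref{eq:geo},
\[
\len(\beta)\le T-\langle\gamma'(-\rho),x-x_0\rangle+\int_0^T\big(\kappa_1b+\tfrac12b'^2\big)\,dt+O(\eps^2).
\]
The integral equals $\kappa_1^2\ell^3/3=c\sqrt{\kappa_1}\,h(x)^{3/2}$, which proves \eqref{eq:upper}.

\textbf{(ii)} Let $(x,y)\in A$ be near $(x_0,y_0)$. Lift $\beta$ to a path starting at $y$, and let $y^*$ be the endpoint of the lift. Then $(p,y^*)\in A$, and $L=\di(y,y^*)$ is at most $\len(\beta)$. As $(x,y)\to(x_0,y_0)$, every subsequential limit of these lifts is a lift of $\gamma_0|_{[0,T]}$ starting at $y_0$. By Lemma \ref{lem:extend}, such a limit continues $\gamma|_{(-\infty,0]}$ as part of a taut line, so it equals $\gamma|_{[0,T]}$. Hence $y^*\to\gamma(T)$, and the minimal geodesic $\sigma:[0,L]\to\ol D$ from $y$ to $y^*$ converges in $C^1$ to $\gamma|_{[0,T]}$.

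The limit is not straight. So, for $(x,y)$ close enough to $(x_0,y_0)$, there is a time $s$ with $\sigma(s)\in\partial D$. Write $\sigma=\zeta+H\,n(\zeta)$, where $\zeta=\Pi\circ\sigma$ and $H=h\circ\sigma$. The $C^1$ convergence gives $\II(\zeta')\ge\kappa_2$, whence
\[
1=|\zeta'+H\,Dn(\zeta)\zeta'|^2+H'^2\ge|\zeta'|^2+2\kappa_2H+H'^2 .
\]
Therefore $|\zeta'|\le1-\kappa_2H-\frac12H'^2\le1-\sqrt{2\kappa_2H}\,|H'|$. Since $H(0)=h(y)$ and $H(s)=0$,
\[
\len(\zeta|_{[0,s]})\le s-c\sqrt{\kappa_2}\,h(y)^{3/2}.
\]
Now travel from $p$ to $q$ along $\gamma$, then to $\Pi y$ within $\partial D$, then to $\sigma(s)$ along $\zeta$, and finally to $y^*$ along $\sigma$. With $d_\partial$ denoting distance in $\partial D$, this gives
\[
\rho\le\di(p,y^*)\le(\rho-2T)+d_\partial(q,\Pi y)+L-c\sqrt{\kappa_2}\,h(y)^{3/2}.
\]
The function $y\mapsto d_\partial(q,\Pi y)$ is smooth near $y_0$, where it has value $T$ and gradient $\gamma'(0)$. Combining this with $L\le\len(\beta)$ and \eqref{eq:upper}, we obtain
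\begin{multline}\label{eq:key}
c\sqrt{\kappa_2}\,h(y)^{3/2}-c\chi\sqrt{\kappa_1}\,h(x)^{3/2}\\
\le\langle\gamma'(0),y-y_0\rangle-\langle\gamma'(-\rho),x-x_0\rangle+C\big(|x-x_0|^2+|y-y_0|^2\big)
\end{multline}
for $(x,y)\in A$ near $(x_0,y_0)$. After increasing $C$, it holds on all of $A$.

\textbf{(iii)} Start the coupling of Lemma \ref{lem:A} at $(x_0,y_0)$, and take expectations in \eqref{eq:key} at a small time $t$. The quadratic terms have mean $O(t)$, by \eqref{eq:gauss}. Since $\gamma'(0)$ is tangent to $\partial D$, the function $\langle\gamma'(0),y-y_0\rangle$ differs by $O(|y-y_0|^2)$ from a smooth function with zero normal derivative, namely a cut-off of $\langle\gamma'(0),\Pi y-y_0\rangle$. By It\^o's formula, it too has mean $O(t)$. The other linear term is treated in the same way if $\chi=1$, and by a cut-off inside $D$ if $\chi=0$.

Until $Y$ leaves the collar, $h(Y)$ is a reflected Brownian motion on $[0,\infty)$, started at $0$, with bounded drift. So $t^{-3/4}\,\E[h(Y_t)^{3/2}]\to\E|\mathcal N|^{3/2}$ as $t\downarrow0$, where $\mathcal N$ is standard normal. The same holds for $X$ if $\chi=1$. Dividing by $t^{3/4}$ and letting $t\downarrow0$, we find $\sqrt{\kappa_2}\le\chi\sqrt{\kappa_1}$, a contradiction.
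\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Fix $m$, and begin with any taut line. Let $t_1$ be the first nonnegative time in the set \eqref{eq:closed}, and replace the line by one that agrees with it up to $t_1$ and departs at $t_1$. Let $t_2\ge t_1+\ell_m$ be the next such time for the new line, and continue in this way, stopping if no such time remains. The result is a taut line $\gamma_m$, with curvature $k_m$, that cannot depart at any gliding time $t>0$ with $k_m(t)\ge1/m$. By Proposition \ref{prop:compare},
\[
k_m(t)\le k_m(t-\rho)+1/m\qquad\text{for almost every }t>0 .
\]
A subsequential limit of the $\gamma_m$ is a taut line $\gamma_\infty$ with $k_\infty(t)\le k_\infty(t-\rho)$ for almost every $t>0$. By monotonicity, the bounded functions $k_\infty(\cdot+j\rho)$ converge almost everywhere, as $j\to\infty$, to a function of period $\rho$. That function is the curvature of any subsequential limit of the taut lines $\gamma_\infty(\cdot+j\rho)$.
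\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For a unit tangent vector $\xi$ of $\partial D$, let $K_j(\xi)$ be the $j$th derivative at $0$ of $t\mapsto\II(\zeta'(t))$, where $\zeta$ is the geodesic of $\partial D$ with $\zeta'(0)=\xi$. The unit tangent bundle has dimension $2d-3$. Put $N=4d-6$, and call $D$ \emph{nondegenerate} if
\begin{itemize}
\item[(N1)] no two unit tangent vectors with distinct base points have the same $(K_0,\dots,K_N)$;
\item[(N2)] no unit tangent vector has $K_1=\dots=K_N=0$.
\end{itemize}
It suffices to show that each nondegenerate domain has a neighbourhood in which no domain supports a shy coupling, and that nondegenerate domains are dense.

\textbf{(i)} Suppose that $D_i\to D$, and that each $D_i$ supports a shy coupling. Let $\gamma_i$ and $\rho_i$ be given by Theorem \ref{thm:periodic}, and let $k_i$ be the curvature of $\gamma_i$. All the domains lie in some ball $\{|x|<M\}$. Since $|\gamma_i|^2$ is bounded on $\R$ and $(\frac12|\gamma_i|^2)''\ge1-Mk_i$, we have $k_i\ge1/(2M)$ on a set of positive measure. By periodicity, we can choose $t_i$ in this set so that $t_i$, $t_i+\rho_i$ and $t_i+2\rho_i$ are all gliding times.

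Near these times $k_i$ is smooth, so $K_0,\dots,K_N$ agree at $\gamma_i'(t_i)$ and $\gamma_i'(t_i+\rho_i)$. The base points of these vectors are at intrinsic distance $\rho_i$. If $\rho_i$ does not tend to $0$, a subsequential limit shows that $D$ violates (N1).

If $\rho_i\to0$, then $\II(\gamma_i')>0$ on $[t_i,t_i+2\rho_i]$ for large $i$. By \eqref{eq:convex}, $\gamma_i$ lies in $\partial D_i$ throughout this interval. So $k_i$ is smooth there, and $k_i(t+\rho_i)=k_i(t)$ on $[t_i,t_i+\rho_i]$. By Rolle's theorem, each of $k_i',\dots,k_i^{(N)}$ vanishes somewhere in $[t_i,t_i+\rho_i]$. A subsequential limit of $\gamma_i'(t_i)$ shows that $D$ violates (N2).

\textbf{(ii)} We use the usual transversality argument. Let (N1)$_m$ denote (N1) restricted to base points at distance at least $1/m$. By compactness, (N1)$_m$ and (N2) are open conditions. By Baire's theorem, it is enough to show that each of them is dense.

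Fix $D$, and let $\mathcal P$ be the space of polynomials on $\R^d$ of degree at most $2N+5$. Their jets of order $N+2$ at any two distinct points can be prescribed freely. For small $P\in\mathcal P$, let $D_P$ be the domain with boundary $\{z+P(z)n(z)\}$. Identify its unit tangent bundle with that of $\partial D$ by the normalized differential of this map, and set
\[
\Phi(P,\xi_1,\xi_2)=\big(K_j^{P}(\xi_1)-K_j^{P}(\xi_2)\big)_{0\le j\le N},
\]
where $K_j^P$ is computed for $D_P$.

We claim that $\partial_P\Phi$ is onto at $P=0$ whenever the base points $z_1,z_2$ are distinct. Write the boundary near $z_1$ as the graph of a function $f$ over its tangent plane, with height measured along $n(z_1)$. Along a geodesic with coordinate $w(t)$ in this plane,
\[
\II=-\operatorname{Hess}f(w',w')\big/\sqrt{1+|\nabla f|^2}.
\]
Differentiating $j$ times and using the geodesic equation shows that $K_j(\xi_1)$ equals $-\partial_{\xi_1}^{j+2}f(0)$ plus a function of the derivatives of $f$ at $0$ of order at most $j+1$. Choose $P$ with zero $(N+2)$-jet at $z_2$, and with the $(N+2)$-jet of $\langle x-z_1,\xi_1\rangle^{j+2}$ at $z_1$. The derivative of $\Phi$ in this direction has components $0,\dots,j-1$ equal to zero, and component $j$ equal to $-(j+2)!$. These $N+1$ vectors form a triangular basis, which proves the claim.

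By compactness, $\partial_P\Phi$ remains onto for all small $P$ and $|z_1-z_2|>1/(2m)$. In this region, $\Phi^{-1}(0)$ is a manifold of dimension
\[
\dim\mathcal P+2(2d-3)-(N+1)=\dim\mathcal P-1 .
\]
Its projection to $\mathcal P$ has measure zero, so $D_P$ satisfies (N1)$_m$ for almost every small $P$. The same argument, applied to $(K_1^P(\xi),\dots,K_N^P(\xi))$, gives (N2), because $N>2d-3$.
\end{proof}

\section{Further examples}\label{sec:ex}

We end with applications of Theorems \ref{thm:lip} and \ref{thm:periodic}, a planar counterexample, and an open question.

\begin{example}
\emph{Star-shaped Lipschitz domains have no shy coupling.} If $D$ is bounded and star-shaped about $0$, the maps $x\mapsto sx$, $s<1$, satisfy Theorem \ref{thm:lip}(b). This covers star-shaped Lipschitz polyhedra with re-entrant edges, which are not ESIC. Likewise, if $\ol D$ is CAT(0), the geodesic contractions towards a point satisfy Theorem \ref{thm:lip}(b). So the exterior sphere condition can also be removed from Theorem 1 of \citet{BBK13}.
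\end{example}

\begin{example}
\emph{A smooth planar domain with a shy coupling has two disjoint congruent boundary arcs on which $\II>0$.} The geodesic of Theorem \ref{thm:periodic} is bounded, so it is not straight. Hence there is a time $t$ such that $t$ and $t+\rho$ are both gliding times. Short arcs of the geodesic around these times are disjoint and have the same curvature function, so they are congruent.
\end{example}

\begin{example}
\emph{The second conjecture also fails in the plane.} Let $E$ be a closed non-circular elliptical region in the square $S=(0,1)\times(-\frac12,\frac12)$, centred at $(\frac12,0)$, with axes not parallel to the sides. Let $E^*$ be its mirror image in the line $x_1=0$, and put
\[
D=\big((-1,1)\times(-\tfrac12,\tfrac12)\big)\setminus(E\cup E^*).
\]
The only nontrivial symmetry of this ESIC domain is the reflection in $x_1=0$, which has fixed points in $D$.

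Let $\phi(x)=(|x_1|,x_2)$, and let $g$ be the half-turn about $(\frac12,0)$. If $X$ is a reflected Brownian motion in $D$ with $X_0\in S\setminus E$, then $\phi(X)$ and $g\phi(X)$ are reflected Brownian motions in $S\setminus E$. Form $Y$ from $g\phi(X)$ by multiplying the first coordinate by an independent fair sign on each excursion from the line $x_1=0$, keeping the positive sign until that line is first hit. This standard unfolding gives a reflected Brownian motion in $D$. The signs are independent of $X$, and those of future excursions are independent of the past, so $(X,Y)$ is co-adapted in its own filtration. Finally, $|X-Y|\ge|\phi(X)-g\phi(X)|$, which is at least the length of the minor axis of $E$.
\end{example}

The coupling of Theorem \ref{thm:bowl} relies on the conical wall meeting the two spheres at right angles, which is what keeps $|X|$ equal to $|Y|$. By Theorem \ref{thm:generic}, a typical smoothing of the edges destroys every shy coupling. This leaves the following question open.

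\begin{question}
Does some bounded contractible domain with $C^\infty$ boundary support a shy co-adapted coupling?
\end{question}

\end{document}
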